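# Short proofs of the structure theorems for the stabilizer of a point in the Virasoro algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanimoto determined the first and second cohomology and the ideals of the Lie algebra of trigonometric polynomial vector fields vanishing at a point of the circle. He also determined the $*$-automorphisms of its central extension and decided which of its generalized Verma modules are irreducible. We give short proofs of all four results. The second cohomology follows from an eigenvalue argument on two subalgebras whose sum is the whole algebra. The ideals and automorphisms follow from one Wronskian identity, which expresses multiplication by a function in terms of brackets.

## 1. The theorem and previous work

We work over $\mathbb C$. The Virasoro algebra $\mathrm{Vir}$ has basis $L_n$ ($n\in\mathbb Z$) and $C$, with $C$ central and
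$$[L_m,L_n]=(m-n)L_{m+n}+\frac{m^3-m}{12}\,\delta_{m+n,0}\,C .$$
Let $\mathcal K$ be the subalgebra spanned by $C$ and the elements $K_n=L_n-L_0$. It has an antilinear involution $K_n^*=K_{-n}$, $C^*=C$. It also has a $*$-automorphism
$$\tau(K_n)=-K_{-n},\qquad \tau(C)=-C,$$
which is the restriction of the automorphism $L_n\mapsto -L_{-n}$, $C\mapsto -C$ of $\mathrm{Vir}$.

Put $\mathfrak g=\mathcal K/\mathbb CC$. Thus $\mathcal K$ is the central extension of $\mathfrak g$ defined by the cocycle
$$\omega_{\rm Vir}(K_m,K_n)=\frac{m^3-m}{12}\,\delta_{m+n,0}.$$
For $j\ge1$ define a functional on $\mathfrak g$ by $\phi_j(K_n)=i(in)^j$. Put $\mathfrak g_0=\mathfrak g$ and $\mathfrak g_k=\ker\phi_1\cap\dots\cap\ker\phi_k$. In [T], $\mathfrak g_k$ is denoted $\mathcal K_k$.

For $\eta,c,\lambda\in\mathbb C$, the *generalized Verma module* $V(\eta,c,\lambda)$ is the quotient of $U(\mathcal K)$ by the left ideal generated by $C-c$ and the elements $K_n-\eta-n\lambda$ for $n\ge1$.

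**Theorem.**

**(A)** The spaces $H^1(\mathfrak g,\mathbb C)$ and $H^2(\mathfrak g,\mathbb C)$ are one-dimensional. They are spanned by $K_n\mapsto n$ and by the class of $\omega_{\rm Vir}$, respectively.

**(B)** The ideals of $\mathfrak g$ are exactly $0$, the $\mathfrak g_k$ for $k\ge0$, and $\ker\phi_1\cap\ker\phi_3$. Moreover $[\mathfrak g_k,\mathfrak g_k]=\mathfrak g_{2k+1}$.

**(C)** The automorphisms of $\mathcal K$ are exactly the maps $\Lambda_z$ and $\Lambda_z\tau$ for $z\in\mathbb C$, where
$$\Lambda_z(K_n)=K_n+znC,\qquad \Lambda_z(C)=C.$$
The $*$-automorphisms are those with $z\in i\mathbb R$. They form the group $\mathbb R\rtimes\mathbb Z_2$.

**(D)** The module $V(\eta,c,\lambda)$ is reducible if and only if $\Phi_{a,b}(-\eta,c)=0$ for some positive integers $a,b$, where
$$\Phi_{a,b}(h,c)=\Big(h+\tfrac{(a^2-1)(c-13)}{24}+\tfrac{ab-1}{2}\Big)\Big(h+\tfrac{(b^2-1)(c-13)}{24}+\tfrac{ab-1}{2}\Big)+\tfrac{(a^2-b^2)^2}{16}.$$

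### Previous work

These are the four main classification results of Tanimoto [T, Corollary 2.3, Theorems 2.5, 3.13, 3.16, 4.5, Corollary 5.9]. In (C) he treats only $*$-automorphisms. His are the only proofs I know of the computation of $H^2$ and of the list of ideals.

Later work regards $\mathfrak g$ as one of the subalgebras $f\cdot\mathrm{Witt}$ of the Witt algebra $\mathrm{Witt}=\mathrm{Vir}/\mathbb CC$, where $f$ is a Laurent polynomial [OW, B]. In that language the formula for the derived algebra, and hence $H^1$, is well known.

Part (C) is related to general rigidity results, which go back to Grabowski [G] and Siebert [S]. Buzaglo [B] computes derivations and Ext groups to show that isomorphisms between finite-codimension subalgebras of the one-sided Witt algebra extend to the whole algebra. He also gives analogous results for $\mathrm{Witt}$. Buzaglo and Ingalls [BI] describe the endomorphisms of the Lie algebra of all vector fields on a smooth affine curve, using [G, S] and a structure theorem for subalgebras. None of these results is used here.

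### What is new

The contribution is the proofs of (A), (B) and (C).

- For $H^2$, the proof in [T] runs four successive inductions on a nine-term recurrence and then refers to the Virasoro case for the remaining diagonal entries. Section 3 solves no recurrence and does not use the cohomology of the Witt algebra.
- For the ideals, [T] uses finite-difference bases, an elimination argument, and a case analysis of derivatives. Section 5 reduces the problem directly to a diagonal operator on a three-dimensional space.
- For the automorphisms, [T] uses four preparatory lemmas, coefficient comparisons, and the involution. Section 6 uses the same identity as Section 5 and does not need the involution. It also finds all injective endomorphisms of $\mathfrak g$; compare the partial classification in [T, Proposition 6.4].

Normalizing a cocycle by a grading element is the standard first step in the computation for the Witt algebra. Here the element used grades only half of the algebra, and the point is to pass to the other half. The Wronskian identity, and its use to recover functions from vector fields, go back to Razmyslov [R]; see also [PR]. We prove the identity below.

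The proofs of (A)–(C) are self-contained. Our proof of (D) shortens Tanimoto's reduction to Virasoro Verma modules. Like his, it ends with the Kac–Feigin–Fuchs criterion.

## 2. Coordinates

Let $A=\mathbb C[t,t^{-1}]$ and $x=t-1$. Identify $\mathrm{Witt}$ with $A$ by $L_n=-t^{n+1}$. The bracket becomes
$$[f,g]=fg'-f'g.$$
Then $K_n=t-t^{n+1}$ and $\mathfrak g=xA$. The number $\phi_j(f)$ is the $j$-th derivative of $-ie^{-i\theta}f(e^{i\theta})$ at $\theta=0$. Hence
$$\mathfrak g_k=x^{k+1}A .$$
In particular $[\mathfrak g_j,\mathfrak g_k]\subset\mathfrak g_{j+k}$, so each $\mathfrak g_k$ is an ideal.

Put $e_n=x^{n+1}$ for $n\ge0$. Note that $e_0=K_{-1}$ and $e_1=-K_1-K_{-1}$. The definition of the bracket gives, for rational functions $q,a,b$,
$$[qa,qb]=q^2[a,b], \tag{1}$$
and
$$[e_m,e_n]=(n-m)e_{m+n}. \tag{2}$$

Since $[t^m,t^n]=(n-m)t^{m+n-1}$, we have $[A,A]=A$. So (1) gives
$$[\mathfrak g_k,\mathfrak g_k]=x^{2k+2}A=\mathfrak g_{2k+1}.$$
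For $k=0$ this says that $[\mathfrak g,\mathfrak g]=\ker\phi_1$. As $\phi_1(K_n)=-n$, the statement about $H^1$ follows.

## 3. The second cohomology

Recall that a cocycle is an alternating bilinear form $\omega$ satisfying
$$\omega([f,g],h)+\omega([g,h],f)+\omega([h,f],g)=0.$$
The coboundaries are the forms $\mu([f,g])$, where $\mu$ is a linear functional on $[\mathfrak g,\mathfrak g]$.

**Normalization.** Put $D=\operatorname{ad}e_0$ and $u=x/t$. By (1),
$$D(xa)=x^2a',\qquad [e_1,u]=x^2(t^{-2}-2t^{-1}).$$
The derivatives of elements of $A$ are the Laurent polynomials with no $t^{-1}$ term. Therefore
$$\ker D=\mathbb Ce_0,\qquad [\mathfrak g,\mathfrak g]=x^2A=D\mathfrak g\oplus\mathbb C[e_1,u]. \tag{3}$$

Call a cocycle *normalized* if $\omega(e_0,\cdot)=0$ and $\omega(e_1,u)=0$. By (3), for any cocycle $\omega$ there is exactly one functional $\mu$ on $[\mathfrak g,\mathfrak g]$ with
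$$\mu(Df)=\omega(e_0,f)\quad(f\in\mathfrak g),\qquad \mu([e_1,u])=\omega(e_1,u).$$
So each cohomology class contains exactly one normalized cocycle.

The cocycle $\omega_{\rm Vir}$ is nonzero. It is normalized because $\omega_{\rm Vir}(K_{\pm1},\cdot)=0$. Its class is therefore nonzero. The following lemma gives $\dim H^2\le1$ and completes the proof of (A).

**Lemma 1.** *A normalized cocycle $\omega$ with $\omega(e_2,u)=0$ is zero.*

*Proof.* Let $R=\{r\in\mathfrak g:\omega(r,\cdot)=0\}$. For $r\in R$ the cocycle identity reads
$$\omega([r,f],g)=-\omega(f,[r,g]). \tag{4}$$
Taking $f\in R$ shows that $R$ is a subalgebra. Let
$$P=x\,\mathbb C[t]=\operatorname{span}\{e_n:n\ge0\}=\operatorname{span}\{K_n:n\ge-1\}.$$
The last description shows that $\mathfrak g=P+\tau P$.

*Step 1: $\omega(P,P)=0$.* We have $e_0\in R$ and $De_n=ne_n$. So (4) gives $(m+n)\,\omega(e_m,e_n)=0$ for all $m,n\ge0$. Also $\omega(e_0,e_0)=0$.

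*Step 2: $P\subset R$.* The operator $Df=xf'-f$ raises the order of a pole at $t=0$ by exactly one. Thus $D^ju$ has a pole of order $j+1$ there, and $\mathfrak g$ is spanned by $P$ and the $D^ju$ for $j\ge0$. For $n=1,2$, equation (4) gives
$$\omega(e_n,D^ju)=(-n)^j\,\omega(e_n,u)=0.$$
Together with Step 1, this shows that $e_1,e_2\in R$. By (2), the elements $e_0,e_1,e_2$ generate $P$. Hence $P\subset R$.

*Step 3: $\omega(\tau P,\tau P)=0$.* The element $\tau e_0=-K_1$ lies in $P$, hence in $R$. So Step 1 applies with each $e_n$ replaced by $\tau e_n$.

Since $\mathfrak g=P+\tau P$, Steps 2 and 3 give $\omega=0$. ∎

## 4. Multiplication from brackets

For $f_1,f_2,f_3\in A$, let $F$ be the column vector with these entries. Let $W(f_1,f_2,f_3)=\det(F,F',F'')$ be their Wronskian.

**Lemma 2.** *For all $f_1,f_2,f_3,h\in A$, summing over cyclic permutations of $f_1,f_2,f_3$,*
$$\sum_{\rm cyc}\big[[f_1,f_2],[f_3,h]\big]=-2\,W(f_1,f_2,f_3)\,h. \tag{5}$$
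*The Wronskians of triples of elements of $\mathfrak g$ span $x^3A$.*

*Proof.* Expanding the brackets gives
$$[f,[g,h]]=fg\,h''-f'g\,h'+(f'g'-fg'')\,h.$$
Put $f=[f_1,f_2]$ and $g=f_3$, so that $f'=f_1f_2''-f_1''f_2$. Expansion of a determinant along its last column gives
$$\sum_{\rm cyc}f\,g^{(j)}=\det(F,F',F^{(j)}),\qquad \sum_{\rm cyc}f'g^{(j)}=\det(F,F'',F^{(j)}).$$
So the coefficients of $h''$ and $h'$ on the left of (5) vanish. The coefficient of $h$ is
$$\det(F,F'',F')-\det(F,F',F'')=-2W.$$

For the last claim, column operations and the Vandermonde determinant give
$$W(xt^l,xt^m,xt^n)=x^3\,W(t^l,t^m,t^n)=(m-l)(n-l)(n-m)\,x^3t^{l+m+n-3}.$$
Every integer is a sum of three distinct integers, so these elements span $x^3A$. ∎

## 5. Ideals

Let $I$ be a nonzero ideal of $\mathfrak g$. Let $AI=pA$ be the ideal of the ring $A$ that it generates.

For $f\in I$ we have $xf'=[x,f]+f\in I$. So the derivation $x\,d/dt$ preserves $AI$, and $p$ divides $xp'$ in $A$. At a root of $p$ outside $\{0,1\}$, the function $xp'$ would vanish to lower order than $p$. Thus there is no such root, and $AI=\mathfrak g_k$ for some $k\ge0$.

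Lemma 2 with $h\in I$ gives $x^3AI\subset I$. Hence
$$\mathfrak g_{k+3}\subset I\subset\mathfrak g_k.$$

The quotient $\mathfrak g_k/\mathfrak g_{k+3}$ has basis $e_k,e_{k+1},e_{k+2}$, on which $D$ acts diagonally with distinct eigenvalues. So $I$ is spanned by $\mathfrak g_{k+3}$ and some of these three vectors. It contains $e_k$, since otherwise $AI\subset\mathfrak g_{k+1}$. It therefore contains
$$[e_1,e_k]=(k-1)e_{k+1},\qquad [e_2,e_k]=(k-2)e_{k+2},\qquad [e_1,[e_1,e_k]]=k(k-1)e_{k+2}.$$
Thus $e_{k+2}\in I$ always, and $e_{k+1}\in I$ if $k\neq1$. So either $I=\mathfrak g_k$ or $I=\mathbb Ce_1+\mathfrak g_3$.

The space $\mathbb Ce_1+\mathfrak g_3$ is indeed an ideal, because $\mathfrak g=\mathbb Ce_0+\mathbb Ce_1+\mathfrak g_2$, $[e_0,e_1]=e_1$ and $[\mathfrak g_2,e_1]\subset\mathfrak g_3$. Both $\phi_1$ and $\phi_3$ vanish on it, since $e_1=-K_1-K_{-1}$. It has codimension two, so it equals $\ker\phi_1\cap\ker\phi_3$. This proves (B). ∎

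## 6. Automorphisms

**Proposition 3.** *The injective endomorphisms of $\mathfrak g$ are the maps $K_n\mapsto K_{rn}/r$ for $r\in\mathbb Z\setminus\{0\}$. In particular $\operatorname{Aut}\mathfrak g=\{1,\tau\}$.*

*Proof.* These maps are restrictions of the injective endomorphisms $L_n\mapsto L_{rn}/r$ of $\mathrm{Witt}$. They are surjective exactly when $r=\pm1$.

Conversely, let $\sigma$ be an injective endomorphism of $\mathfrak g$. Applying it to (5) gives
$$\sigma\big(W(f_1,f_2,f_3)\,h\big)=W(\sigma f_1,\sigma f_2,\sigma f_3)\,\sigma(h).$$
By Lemma 2, for each $a\in x^3A$ there is therefore an element $\alpha(a)\in x^3A$ with
$$\sigma(ah)=\alpha(a)\,\sigma(h)\qquad(h\in\mathfrak g). \tag{6}$$
Since $A$ is a domain and $\sigma$ is injective, (6) determines $\alpha$ and shows that it is linear, multiplicative and injective. So $\alpha$ extends to the fraction field $\mathbb C(t)$ of $x^3A$. Hence $\alpha(a)=a\circ s$, where $s=\alpha(t)$ is a nonconstant rational function.

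For every $n\in\mathbb Z$ we have
$$(s-1)^3s^n=\alpha(x^3t^n)\in x^3A.$$
Taking $n$ large of either sign shows that $s$ has no zero or pole in $\mathbb C\setminus\{0\}$. Taking $n=0$ shows that $s(1)=1$. Thus $s=t^r$ with $r\ne0$.

For $f\in\mathfrak g$, apply (6) to both sides of $x^3\cdot f=(x^2f)\cdot x$. This gives
$$\sigma(f)=q\cdot(f\circ s),\qquad\text{where } q=\frac{\sigma(x)}{s-1}.$$
By (1) and the chain rule, $[\sigma f,\sigma g]=qs'\,\sigma([f,g])$. So $q=1/s'$, and
$$\sigma(K_n)=\frac{t^r-t^{r(n+1)}}{r\,t^{r-1}}=\frac{K_{rn}}{r}.$$
∎

*Proof of (C).* The centre of $\mathfrak g$ is zero, because $\ker D=\mathbb Ce_0$ and $[e_0,e_1]\ne0$. So the centre of $\mathcal K$ is $\mathbb CC$, and any automorphism $\rho$ of $\mathcal K$ induces an automorphism of $\mathfrak g$. By Proposition 3, after replacing $\rho$ by $\rho\tau$ if necessary,
$$\rho(X)=X+\chi(X)\,C$$
for some linear functional $\chi$ on $\mathcal K$.

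A map of this form preserves brackets if and only if $\chi$ vanishes on $[\mathcal K,\mathcal K]$. This forces $\chi(C)=0$, since otherwise $\omega_{\rm Vir}$ would be a coboundary. So the possible $\chi$ are exactly the elements $K_n\mapsto zn$ of $H^1(\mathfrak g,\mathbb C)$. They give the maps $\Lambda_z$.

Finally, $\Lambda_z\Lambda_w=\Lambda_{z+w}$ and $\tau\Lambda_z\tau=\Lambda_{-z}$. The map $\Lambda_z$ commutes with $*$ exactly when $\bar z=-z$. ∎

## 7. Generalized Verma modules

Let $\mathfrak b=\operatorname{span}\{C,L_0,L_1,\dots\}$. The Virasoro Verma module $M(h,c)$ is induced from the $\mathfrak b$-module $\mathbb Cv$ with $Cv=cv$, $L_0v=hv$ and $L_nv=0$ for $n>0$. We use the following classical result.

**Kac–Feigin–Fuchs criterion [K, FF].** *For $h,c\in\mathbb C$, the module $M(h,c)$ is reducible if and only if $\Phi_{a,b}(h,c)=0$ for some positive integers $a,b$.*

Tanimoto constructs a Virasoro action on $V(\eta,c,0)$ by showing that $\lim_n K_n$ exists and acts as $-L_0$. It is quicker to start from the Virasoro module and restrict.

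*Proof of (D).* The functional $K_n\mapsto n$, $C\mapsto0$ vanishes on commutators. So $K_n\mapsto K_n-n\lambda$, $C\mapsto C$ defines an automorphism of $U(\mathcal K)$. It carries the left ideal defining $V(\eta,c,0)$ onto the one defining $V(\eta,c,\lambda)$. One is maximal exactly when the other is, so we may assume $\lambda=0$.

In $M=M(-\eta,c)$ we have $K_nv=\eta v$ for $n\ge1$. This gives a $\mathcal K$-module map $V(\eta,c,0)\to M$ sending $1$ to $v$. The elements $K_{-1},K_{-2},\dots$ form a basis of a complement of $\mathfrak b$ in $\mathrm{Vir}$, and also of a complement of $\mathfrak b\cap\mathcal K$ in $\mathcal K$. By the Poincaré–Birkhoff–Witt theorem, their ordered monomials, applied to the generators, give bases of both modules. So the map is an isomorphism.

For each $w\in M$ and all sufficiently large $n$, we have $L_nw=0$, and hence $L_0w=-K_nw$. Thus every $\mathcal K$-submodule of $M$ is stable under $\mathcal K+\mathbb CL_0=\mathrm{Vir}$. So $V(\eta,c,0)$ is reducible exactly when the Virasoro module $M(-\eta,c)$ is, and the criterion gives (D). ∎
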